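\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diff}{\mathrm{diff}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\title{Can counting find the missing grandfathers of Life?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo and T\"orm\"a proved that for every $n \geq 0$, some configuration of Conway's Game of Life can be run backwards for $n$ steps but not for $n+1$. Their proof depends on special periodic configurations whose properties are established by a SAT solver. We give a self-contained counting proof that takes about a page and needs no computer. Apart from locality, it uses one fact about Life: a diagonal line of live cells loses its endpoints at each step. The argument also shows that the entropies of the iterated images of Life strictly decrease, and it extends to a Garden of Eden theorem for the iterated images of any cellular automaton.
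\end{abstract}

\section{Introduction}

In Conway's Game of Life~\cite{Ga70}, each cell of the square grid is \emph{live} or \emph{dead}, and all cells are updated together. A cell is live after the update if exactly three of its eight neighbors were live, or if it was live itself and exactly two of its neighbors were. Running the rule forwards is easy. Running it backwards is not: deciding whether a finite pattern has a predecessor is NP-complete~\cite{SaTo25}.

The Generalized grandfather problem asks whether, for each $n$, there is a configuration whose longest chain of predecessors has length exactly $n$. Salo and T\"orm\"a~\cite{SaTo22} showed that there is. They searched by computer for periodic configurations whose finite patches force large parts of their own predecessors, and then followed the forced regions back in time.

We prove the same theorem without analyzing the predecessors of any particular pattern. Instead, we show that strictly fewer patterns can be seen in a large square at time $n+1$ than at time $n$. Suppose the contents of the square at time $n+1$ are known, and reveal its contents at time $n$ one cell at a time. We will see that each new cell multiplies the total number of possible observations by at least $1+\epsilon$, where $\epsilon > 0$ depends only on $n$. This gain is exponential in the area of the square, while the outside world can account only for a factor exponential in the perimeter.

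The comparison of area with perimeter comes from Moore's Garden of Eden theorem~\cite{Mo62}. Together with the fact that an isolated cell dies without a trace, it gives the classical proof of the case $n=0$~\cite{BeCoGu82}. For larger $n$, one cannot just quote Moore's theorem for the $n$th image of Life, because the theorem fails for strongly irreducible sofic shifts in general~\cite{Fi00}. We get around this by making all modifications at time $0$, where there are no constraints, and counting at times $n$ and $n+1$. Two devices in the count are borrowed. Keeping track of the words that extend in two ways is the step used in the usual inductive proof of the Sauer--Shelah lemma~\cite{Sa72,Sh72}. Gaining a fixed factor from each local modification is familiar from entropy estimates for strongly irreducible subshifts, such as \cite[Lemma~4.1]{CeCo12}.

\subsection{The protagonist}

The only Life pattern we need is the diagonal line of Figure~\ref{fig:diagonal}, whose behavior was already noted in Gardner's column~\cite{Ga70}. A diagonal of $2n+1$ cells is a single cell at time $n$, and is gone at time $n+1$. By choosing whether to place it in a large empty region, we can therefore set one bit at time $n$ while changing nothing at time $n+1$.

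\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.3]
  \foreach \i in {1,...,5} {\fill (\i,\i) rectangle +(1,1);}
  \foreach \i in {2,3,4} {\fill (10+\i,\i) rectangle +(1,1);}
  \fill (23,3) rectangle +(1,1);
  \foreach \s in {0,10,20,30} {\draw[gray] (\s,0) grid (\s+7,7);}
  \foreach \s in {0,10,20} {\draw[->] (\s+7.6,3.5) -- (\s+9.4,3.5);}
\end{tikzpicture}
\caption{The diagonal for $n=2$, at times $0$ to $3$. Black cells are live.}
\label{fig:diagonal}
\end{figure}

\subsection{Results}

Let $g : \{0,1\}^{\Z^2} \to \{0,1\}^{\Z^2}$ be the Game of Life, with $1$ standing for a live cell. Our aim is a short proof of the following, which is Theorem~1 of~\cite{SaTo22} together with its finite-population form.

\begin{theorem}[Generalized grandfather problem]
\label{thm:main}
For every $n \geq 0$, some configuration $x$ satisfies $g^{-n}(x) \neq \emptyset$ and $g^{-(n+1)}(x) = \emptyset$. Moreover, $x$ and one of its $n$th predecessors can be chosen to have finitely many live cells.
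\end{theorem}

As recounted in~\cite{SaTo22}, Banks found an example for $n=0$ in 1971, Conway posed the case $n=1$ in 1972, and the ConwayLife forum user mtve found examples for $n=1,2,3$ in 2016. The general case can be derived from any of the three periodic configurations studied in~\cite{SaTo22}. It also follows from the recent theorem of Gan, Li and Zhu~\cite{GaLiZh26} that the limit set of Life is not transitive under translations. Each of these routes rests on a computer-verified statement about all predecessors of a large pattern. For instance, the first proof in~\cite{SaTo22} begins with SAT computations on patches of size $30 \times 27$. We know of no earlier proof that can be checked by hand.

We obtain Theorem~\ref{thm:main} from a quantitative statement. Let $P_t(L)$ be the number of $L \times L$ patterns that appear in the image of $g^t$.

\begin{theorem}
\label{thm:count}
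Let $n \geq 0$ and $\epsilon_n = 4^{-(8n+7)^2}$. For all $L \geq 1$,
\[
  P_n(L) \geq 2^{\epsilon_n L^2 - 4L} \, P_{n+1}(L).
\]
\end{theorem}

The short proof has a cost: it gives examples of side length $2^{O(n^2)}$, whereas those of~\cite{SaTo22} have side length $O(n)$ and are computable in polynomial time. We do not reprove this refinement or the other theorems of that paper, such as its solution to the Unique father problem.

Finally, the method is not tied to Life. The next result is not needed for the two above. Its case $n=0$ is the Garden of Eden theorem of Moore and Myhill~\cite{Mo62,My63}.

\begin{theorem}
\label{thm:general}
Let $f$ be a cellular automaton on $X = S^{\Z^d}$, and let $n \geq 0$. Then $f^n(X) \neq f^{n+1}(X)$ if and only if there are $a, b \in X$, differing in finitely many cells, with $f^n(a) \neq f^n(b)$ and $f^{n+1}(a) = f^{n+1}(b)$.
\end{theorem}

\section{Definitions}

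Let $S$ be a finite set of states. Until Section~\ref{sec:other}, we only need $S = \{0,1\}$ and $d=2$. A \emph{configuration} is an element of $X = S^{\Z^d}$, and a \emph{pattern} on $A \subset \Z^d$ is an element of $S^A$. We write $x|A$ for the restriction of $x$ to $A$, and $\diff(x,y)$ for the set of cells where $x$ and $y$ differ. Intervals consist of integers, and $B_m = [-m,m]^d$.

A \emph{cellular automaton of radius $r$} is a map $f : X \to X$ that commutes with translations and for which $f(x)_{\vec u}$ depends only on $x|(\vec u + B_r)$. The Game of Life $g$, defined by the rule in the introduction, has radius $1$ and fixes the all-dead configuration. By induction on $t$,
\begin{equation}
\label{eq:local}
  g^t(x)_{\vec u} \text{ depends only on } x|(\vec u + B_t).
\end{equation}
In this notation, $P_t(L)$ is the cardinality of $\{ g^t(x)|[1,L]^2 : x \in X \}$.

An \emph{$n$-switch at the cell $\vec v$} is a pair of configurations $(y,z)$ such that
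\[
  \diff(g^n(y), g^n(z)) = \{\vec v\}
  \qquad \text{and} \qquad
  g^{n+1}(y) = g^{n+1}(z).
\]

\section{Proofs}

We start with the count, which uses nothing about Life except its radius. It says that if a switch can be installed anywhere by a bounded modification, then step $n+1$ loses patterns.

\begin{lemma}
\label{lem:count}
Let $n, m \geq 0$. Suppose that for every configuration $x$ and every cell $\vec v$, there is an $n$-switch $(y,z)$ at $\vec v$ with $\diff(x,y) \subset \vec v + B_m$. Let $\epsilon = 4^{-|B_{m+n+1}|}$. Then $P_n(L) \geq 2^{\epsilon L^2 - 4L} P_{n+1}(L)$ for all $L \geq 1$.
\end{lemma}

\begin{proof}
List the cells of $Q = [1,L]^2$ as $\vec v_1, \ldots, \vec v_N$, where $N = L^2$. For $0 \leq k \leq N$, define the \emph{$k$-record} of a configuration $x$ as
\[
  \rho_k(x) = \bigl( g^{n+1}(x)|Q, \;\; g^n(x)|\{\vec v_1, \ldots, \vec v_k\} \bigr),
\]
and let $R_k = \{\rho_k(x) : x \in X\}$. The pattern $g^n(x)|Q$ determines $g^{n+1}(x)|Q$ except on the border of $Q$, which has at most $4L$ cells. Hence
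\begin{equation}
\label{eq:ends}
  |R_0| = P_{n+1}(L)
  \qquad \text{and} \qquad
  |R_N| \leq 2^{4L} P_n(L).
\end{equation}

Fix $k$ with $1 \leq k \leq N$. A $k$-record is a $(k-1)$-record with one more bit, so each element of $R_{k-1}$ has one or two extensions in $R_k$. Let $T \subset R_{k-1}$ be the set of those with two, so that
\[
  |R_k| = |R_{k-1}| + |T|.
\]

We claim that $|T| \geq \epsilon |R_{k-1}|$. Take any element $\rho_{k-1}(x)$ of $R_{k-1}$, and an $n$-switch $(y,z)$ at $\vec v_k$ with $\diff(x,y) \subset \vec v_k + B_m$. The configurations $y$ and $z$ have the same $(k-1)$-record and different $k$-records, so $\rho_{k-1}(y) \in T$. By~\eqref{eq:local}, the records $\rho_{k-1}(x)$ and $\rho_{k-1}(y)$ agree at all cells outside $W = \vec v_k + B_{m+n+1}$, a set that does not depend on $x$. Thus every element of $R_{k-1}$ is obtained from an element of $T$ by rewriting the bits stored for the cells of $W$. A record stores at most two bits per cell, so $|R_{k-1}| \leq 4^{|W|} |T|$, as claimed.

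It follows that $|R_k| \geq (1+\epsilon)|R_{k-1}|$ for each $k$, and then~\eqref{eq:ends} gives
\[
  2^{4L} P_n(L) \geq (1+\epsilon)^{L^2} P_{n+1}(L).
\]
Since $1 + \epsilon \geq 2^\epsilon$ for $0 \leq \epsilon \leq 1$, we are done.
\end{proof}

\subsection{The diagonal}

For $k \geq -1$, let $D_k$ be the configuration whose live cells are the $(i,i)$ with $|i| \leq k$. In particular, $D_0$ has a single live cell at the origin, and $D_{-1}$ has none.

\begin{lemma}
\label{lem:diagonal}
For all $k \geq 0$, we have $g(D_k) = D_{k-1}$.
\end{lemma}

\begin{proof}
A $3 \times 3$ square contains three cells of the form $(i,i)$ only if its center is one of them. So no cell has more than two live neighbors in $D_k$. Hence no cell is born, and the survivors are the live cells with two live neighbors, namely the $(i,i)$ with $|i| < k$.
\end{proof}

\begin{lemma}
\label{lem:switch}
For every $n \geq 0$, every configuration $x$ and every cell $\vec v$, there is an $n$-switch $(y,z)$ at $\vec v$ with $\diff(x,y) \subset \vec v + B_{3n+2}$.
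\end{lemma}

\begin{proof}
After a translation, we may assume $\vec v = \vec 0$. Let $y$ and $z$ agree with $x$ outside $B_{3n+2}$. Inside $B_{3n+2}$, let $y$ be dead and let $z$ agree with $D_n$. Then $\diff(y,z) \subset B_n$. We apply~\eqref{eq:local} to a time $t \in \{n, n+1\}$ and a cell $\vec u$.
\begin{itemize}
\item If $\vec u \in B_{2n+1}$, then $\vec u + B_t \subset B_{3n+2}$, so $g^t(y)_{\vec u} = 0$ and $g^t(z)_{\vec u} = g^t(D_n)_{\vec u}$.
\item If $\vec u \notin B_{2n+1}$, then $\vec u + B_t$ is disjoint from $B_n$, so $g^t(y)_{\vec u} = g^t(z)_{\vec u}$.
\end{itemize}
By Lemma~\ref{lem:diagonal}, $g^n(D_n) = D_0$ and $g^{n+1}(D_n) = D_{-1}$. Therefore $\diff(g^t(y), g^t(z))$ is $\{\vec 0\}$ for $t = n$ and empty for $t = n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemma~\ref{lem:switch}, we can apply Lemma~\ref{lem:count} with $m = 3n+2$, and then $|B_{m+n+1}| = (8n+7)^2$.
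\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $L > 4/\epsilon_n$ and let $Q = [1,L]^2$. Theorem~\ref{thm:count} gives $P_n(L) > P_{n+1}(L)$. So there is a configuration $y$ such that $g^n(y)|Q \neq g^{n+1}(z)|Q$ for all $z \in X$. By~\eqref{eq:local}, we may assume that $y$ is dead outside $Q + B_n$. Then $x = g^n(y)$ has the $n$th predecessor $y$ and no $(n+1)$st predecessor, and both $x$ and $y$ have finitely many live cells.
\end{proof}

\subsection{Other rules}
\label{sec:other}

One direction of Theorem~\ref{thm:general} is the argument just given. The other follows Myhill~\cite{My63}, and uses one result from the literature. A \emph{subshift} is a closed, translation-invariant set $Y \subset X = S^{\Z^d}$. Its \emph{entropy} is
\[
  h(Y) = \limsup_{L \to \infty} L^{-d} \log_2 \bigl| \{ y|[1,L]^d : y \in Y \} \bigr|.
\]
The result we need is \cite[Corollary~3.5 and Proposition~4.2]{CeCo12}: \emph{if $Y$ is the image of $X$ under a cellular automaton and $Z \subsetneq Y$ is a subshift, then $h(Z) < h(Y)$.}

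\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $f$ have radius $r$, and put $s = r(n+1)$ and $Q = [1,L]^d$. In this proof, $P_t(L)$ is the number of patterns $f^t(x)|Q$ with $x \in X$.

Suppose that $a$ and $b$ exist. The set $\diff(f^n(a), f^n(b))$ is finite and nonempty, and after a translation its lexicographically least element is $\vec 0$. Choose $\ell$ with $\diff(a,b) \subset B_\ell$, and let $m = \ell + 2s$. Given $x$, overwrite its restriction to $B_m$ by that of $a$ to get $y$, and by that of $b$ to get $z$. Treating the cells inside and outside $B_{\ell+s}$ separately, as in Lemma~\ref{lem:switch}, we find
\[
  \diff(f^t(y), f^t(z)) = \diff(f^t(a), f^t(b)) \qquad \text{for } t \in \{n, n+1\}.
\]
Now list $Q$ in lexicographic order and define records as in Lemma~\ref{lem:count}. The construction above, translated to $\vec v_k$, gives two configurations that agree with $x$ outside $\vec v_k + B_m$, have the same $(k-1)$-record, and have different $k$-records. As before, the set $T$ of $(k-1)$-records with at least two extensions thus satisfies $|T| \geq \epsilon |R_{k-1}|$, where now $\epsilon = |S|^{-2|B_{m+s}|}$. Also $|R_k| \geq |R_{k-1}| + |T|$. At most $2drL^{d-1}$ cells $\vec u \in Q$ have $\vec u + B_r \not\subset Q$, so
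\[
  |S|^{2drL^{d-1}} P_n(L) \geq |R_{L^d}| \geq (1+\epsilon)^{L^d} P_{n+1}(L).
\]
For large $L$ this gives $P_n(L) > P_{n+1}(L)$, and hence $f^n(X) \neq f^{n+1}(X)$.

Conversely, suppose that no such $a$ and $b$ exist. Fix a state, and let $F$ be the finite set of configurations that have this state everywhere outside $Q + B_s$. Every pattern $f^n(x)|Q$ is obtained from some $x \in F$. By assumption, $f$ is injective on $f^n(F)$. All elements of $f^{n+1}(F)$ agree outside $Q + B_{2s}$. These three facts give
\[
  P_n(L) \leq |f^n(F)| = |f^{n+1}(F)| \leq P_{n+1}(L + 4s),
\]
so $h(f^n(X)) \leq h(f^{n+1}(X))$. Since $f^{n+1}(X)$ is a subshift contained in $f^n(X)$, the cited result shows that the two are equal.
\end{proof}

\section{Entropic conclusions}

Let $h_n$ be the entropy of the $n$th image of Life. Taking logarithms in Theorem~\ref{thm:count} gives
\[
  h_n - h_{n+1} \geq 4^{-(8n+7)^2},
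\]
so Life loses entropy at every step. The losses sum to at most $1$, and hence tend to zero. Our bound accounts for only one way of losing information, and we expect it to be far from sharp.

\begin{question}
Is $h_n - h_{n+1}$ bounded below by the inverse of a polynomial in $n$?
\end{question}

Counting shows that certain patterns lack ancestors, but it says nothing about what the ancestors of a given pattern look like. The solution to the Unique father problem in~\cite{SaTo22} needs information of the second kind.

\begin{question}
Can one prove without a computer that some nonempty finite pattern of a still life, whenever it occurs in $g(x)$, occurs at the same position in $x$?
\end{question}

\end{document}
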